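\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mult}{mult}

\title{Rigid multiples of curves on a fixed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14J29, 14K12}
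\keywords{Linear systems, rigid curves, bounded cohomology}

\begin{document}

\begin{abstract}
We construct a smooth complex projective surface containing smooth ample curves $C$ of self-intersection one and unbounded genus $g$ such that $mC$ does not move for any $m\leq 2g-7$. This answers a question of Ciliberto, Knutsen, Lesieutre, Lozovanu, Miranda, Mustopa and Testa in the negative, and is optimal up to an additive constant. We also show that every surface has a blow-up on which the answer is negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{first moving multiple} of an effective divisor $C$ on a smooth projective surface $X$ is
\[
\mu(C)=\inf\{\,m\geq 1 \mid h^0(X,\OO_X(mC))\geq 2\,\}.
\]
It is finite if $C^2>0$, by the Riemann--Roch theorem. On many surfaces, the same theorem bounds $\mu(C)$ for all irreducible curves with $C^2>0$ at once. This happens if $X$ has Picard number one, if $-K_X$ is pseudoeffective, and if $X$ has the \textit{bounded cohomology property} of \cite[Conjecture~2.5.3]{BBC}, meaning that $h^1(C)/h^0(C)$ is bounded on the set of irreducible curves. Ciliberto, Knutsen, Lesieutre, Lozovanu, Miranda, Mustopa and Testa \cite{CKL} asked whether, under a positivity hypothesis on the divisor, a multiple depending only on the surface always moves. For effective divisors of positive self-intersection, the question reads as follows.

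\begin{question}[\cite{CKL}]\label{question}
Let $X$ be a smooth complex projective surface. Is there an integer $m(X)$ such that $\mu(C)\leq m(X)$ for every effective divisor $C$ on $X$ with $C^2>0$? Does this hold at least when $C$ is an irreducible curve?
\end{question}

The examples and results of \cite{CKL} led its authors to expect negative answers to questions of this kind, unless strong hypotheses are placed on the divisor or on the surface. To our knowledge, Question~\ref{question} has remained open.

The closest earlier construction is due to Koll\'ar, see \cite[Example~1.5.7]{Laz04} and \cite[Section~3.1]{BBC}. He found ample divisors on one double cover of an abelian surface whose first very ample multiple is arbitrarily large. They are pulled back from the abelian surface, so their doubles move. Recently, Laface and Li \cite[Theorems~1.7 and~1.8]{LL} found ruled surfaces, and double covers of them, with smooth ample curves satisfying $h^1(C)\to\infty$. Their curves have $h^0(C)=2$. Thus $\mu$ is bounded in both constructions.

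We show that the answer is negative even for curves which are smooth and ample.

\begin{theorem}\label{thm:main}
There is a smooth complex projective surface $X$ containing smooth irreducible ample curves $C_1,C_2,\ldots$ with $C_n^2=1$ and of genus $g_n\to\infty$, such that
\[
h^0(X,\OO_X(mC_n))=1\qquad\text{for } 1\leq m\leq 2g_n-7 .
\]
\end{theorem}

This range can be improved by at most $4$. Indeed, on any fixed surface, an irreducible curve with $C^2>0$ and of large arithmetic genus $g$ satisfies $\mu(C)\leq 2g-2$ (Lemma~\ref{lem:upper}). A further double cover gives a negative answer on a surface with ample canonical class (Corollary~\ref{cor:canonical}). No hypothesis on the birational class of the surface, such as rationality, changes the answer either:

\begin{theorem}\label{thm:every}
Let $Y$ be a smooth complex projective surface and let $k\geq 1$. There is a blow-up $X$ of $Y$ in finitely many distinct points which contains smooth irreducible curves $C_1,C_2,\ldots$ with $C_n^2=k$ and $\mu(C_n)\to\infty$. Moreover, $\mu(C_n)$ grows linearly with the genus of $C_n$.
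\end{theorem}

Both theorems come from one construction. We take a finite cover $\pi\colon V\to S$ and curves $D_n\subset S$ of constant self-intersection and growing degree. As in Koll\'ar's example, all sections of $\pi^*(mD_n)$ come from $S$ as long as $m$ is small compared with the degree of $D_n$. We arrange that every $D_n$ passes through two fixed points $x_1,x_2$, and that no other member of $|mD_n|$ has multiplicity at least $m$ at both. We then blow up only \textit{some} of the points of $V$ above $x_1$ and $x_2$. A section coming from $S$ vanishes to the same order at all points of a fibre, so one point in each fibre is enough to make the multiples rigid. The points left untouched keep the self-intersection positive. For Theorem~\ref{thm:every}, the curves $D_n$ are lines in different plane models of a rational surface. For Theorem~\ref{thm:main}, they are theta divisors on an abelian surface, where a multiplicity estimate gives the nearly optimal range.

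Section~\ref{sec:bounds} contains the upper bounds on $\mu$, and Section~\ref{sec:criterion} the construction just described. In Section~\ref{sec:cubic} we produce plane models by means of cubic involutions, and in Section~\ref{sec:every} we use them to prove Theorem~\ref{thm:every}. The theta divisors and the points $x_1,x_2$ are chosen in Section~\ref{sec:theta}, and the multiplicity estimate is proved in Section~\ref{sec:mult}. Section~\ref{sec:final} combines these into Theorem~\ref{thm:explicit}, an explicit form of Theorem~\ref{thm:main}.

We work over $\CC$. Surfaces are smooth, connected and projective, and curves are irreducible and reduced. We write $h^i(D)$ for $h^i(X,\OO_X(D))$ and $\equiv$ for numerical equivalence.

\section{Upper bounds}\label{sec:bounds}

We first record what the Riemann--Roch theorem gives, since this shows what a counterexample has to look like.

\begin{lemma}\label{lem:upper}
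Let $C$ be a curve of arithmetic genus $g$ on a surface $X$, with $C^2>0$, and put $a=(K_X\cdot C)/C^2$. For every positive integer $m>a$, we have
\begin{equation}\label{eq:RR}
h^0(mC)\geq \chi(\OO_X)+\tfrac12 m(m-a).
\end{equation}
In particular, $\mu(C)\leq 2g-2$ as soon as $g\geq\max\{2,\,3-\chi(\OO_X)\}$.
\end{lemma}

\begin{proof}
The curve $C$ is nef and $(K_X-mC)\cdot C<0$, so $h^2(mC)=h^0(K_X-mC)=0$. Hence $h^0(mC)\geq\chi(\OO_X)+\frac12m(m-a)C^2$, which gives \eqref{eq:RR}. By adjunction, $a=(2g-2)/C^2-1$, and this is at most $2g-3$ if $g\geq2$. Taking $m=2g-2$, we find $h^0(mC)\geq \chi(\OO_X)+g-1$.
\end{proof}

So $\mu$ is bounded on any set of such curves on which $a$ is bounded above. This covers the surfaces of Picard number one and those with $-K_X$ pseudoeffective. It also covers the surfaces with the bounded cohomology property: if $h^0(C)=1$ and $h^1(C)\leq c$, then $K_X\cdot C\leq C^2+2(\chi(\OO_X)+c-1)$. We therefore need curves whose genus is much larger than their self-intersection.

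\section{Blowing up part of a fibre}\label{sec:criterion}

Our curves will inherit their rigidity from curves of non-positive self-intersection, for which there is a classical test.

\begin{lemma}\label{lem:rigid}
Let $D$ be a smooth curve on a surface $S$. Suppose that $D^2<0$, or that $D^2=0$ and $\OO_D(D)$ is not torsion. Then $h^0(mD)=1$ for all $m\geq0$.
\end{lemma}

\begin{proof}
In both cases $H^0(D,\OO_D(mD))=0$ for $m\geq1$. We conclude by induction, using the sequence $0\to\OO_S((m-1)D)\to\OO_S(mD)\to\OO_D(mD)\to0$.
\end{proof}

The next proposition carries this property over to a cover.

\begin{proposition}\label{prop:criterion}
Let $\pi\colon V\to S$ be a finite morphism of degree $d$ between surfaces, and let $D\subset S$ be a smooth curve such that $\pi^*D$ is a smooth curve. Let $x_1,x_2\in D$ be distinct points over which $\pi$ is \'etale, and let $Z\subset\pi^{-1}(\{x_1,x_2\})$ be a subset meeting both fibres. Denote by $\widetilde D$ the strict transform of $D$ on the blow-up of $S$ in $x_1,x_2$, and by $C$ the strict transform of $\pi^*D$ on the blow-up $X$ of $V$ in $Z$.
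\begin{enumerate}
\item The curve $C$ is isomorphic to $\pi^*D$, and $C^2=dD^2-|Z|$.
\item Let $m\geq1$ satisfy $h^0(m\widetilde D)=1$. Suppose that every section of $\pi^*\OO_S(mD)$ which vanishes to order at least $m$ at all points of $Z$ is pulled back from $S$. Then $h^0(mC)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The smooth curve $\pi^*D$ contains $Z$, which gives (i). It also follows that $H^0(X,\OO_X(mC))$ is the space of sections of $\pi^*\OO_S(mD)$ vanishing to order at least $m$ on $Z$. By assumption, such a section has the form $\pi^*s$. Since $Z$ meets both fibres and $\pi$ is \'etale at the points of $Z$, the section $s$ vanishes to order at least $m$ at $x_1$ and at $x_2$. It thus lies in the one-dimensional space of sections of $m\widetilde D$. Hence $h^0(mC)\leq1$, and equality holds because $C$ is effective.
\end{proof}

The surface $X$ depends on $V$ and $Z$, but not on $D$. Our task is therefore to find infinitely many suitable curves $D$ through the same two points.

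\section{Plane models from cubic involutions}\label{sec:cubic}

For Theorem~\ref{thm:every}, we need a rational surface with infinitely many birational morphisms to $\PP^2$. Two cubic involutions provide one, together with explicit degrees.

Let $\Gamma\subset\PP^2$ be a smooth cubic and let $p\in\Gamma$ be a point which is not a flex. There are four other points of $\Gamma$ whose tangent line passes through $p$. The \textit{cubic involution} centred at $p$ is the birational involution of $\PP^2$ which preserves a general line through $p$ and fixes $\Gamma$ pointwise. It becomes an automorphism once $p$ and these four points are blown up \cite[Proposition~12]{Bla}. It remains one after blowing up further points of $\Gamma$, as these are fixed.

Choose two general points $p_{10},p_{20}\in\Gamma$, and let $p_{i1},\ldots,p_{i4}$ be the four points attached to $p_{i0}$. The ten points $p_{ij}$ are distinct. Let $\beta\colon S\to\PP^2$ be their blow-up, with exceptional classes $E_{ij}$, and let $L$ be the pull-back of the class of a line. The two involutions lift to automorphisms $\sigma_1,\sigma_2$ of $S$. By \cite[Lemma~17]{Bla} (see also \cite[Lemma~5.1]{Bot}), the map $\sigma_i^*$ fixes $E_{i'j}$ for $i'\neq i$, and
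\begin{equation}\label{eq:sigma}
\sigma_i^*L=L+v_i,\qquad\text{where } v_i=2L-2E_{i0}-E_{i1}-\cdots-E_{i4}.
\end{equation}

\begin{lemma}\label{lem:models}
For each $n\geq1$, there is a birational morphism $\beta_n\colon S\to\PP^2$ such that the pull-back $L_n$ of the class of a line satisfies $L\cdot L_n=2n^2+1$.
\end{lemma}

\begin{proof}
Let $\{i,i'\}=\{1,2\}$. From \eqref{eq:sigma} and $\sigma_i^2=\mathrm{id}$, we get $\sigma_i^*v_i=-v_i$ and $\sigma_i^*v_{i'}=v_{i'}+2v_i$. Therefore
\[
\sigma_i^*(L+av_i+bv_{i'})=L+(1+2b-a)v_i+bv_{i'}.
\]
The numbers $t_n=n(n+1)/2$ satisfy $t_{n+1}=1+2t_n-t_{n-1}$. So, applying $\sigma_1^*$ and $\sigma_2^*$ alternately to $L$, we reach after $n$ steps a class $L_n=L+t_nv_i+t_{n-1}v_{i'}$. It equals $\gamma^*L$ for an automorphism $\gamma$ of $S$, and we put $\beta_n=\beta\circ\gamma$. As $L\cdot v_1=L\cdot v_2=2$, we have $L\cdot L_n=1+2(t_n+t_{n-1})=2n^2+1$.
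\end{proof}

\section{Examples in every birational class}\label{sec:every}

Every surface is a finite cover of the plane. The sections which do not come from the plane are controlled by a result of Lazarsfeld \cite{Laz80}, whose short proof we recall.

\begin{lemma}\label{lem:trace}
Let $f\colon Y\to\PP^2$ be a finite morphism from a surface, and write $f_*\OO_Y=\OO_{\PP^2}\oplus\FF$, where $\FF$ is the kernel of the trace. Then $\FF$ is a subbundle of $\OO_{\PP^2}(-1)^{\oplus N}$ for some $N$.
\end{lemma}

\begin{proof}
The morphism $f$ is flat, so $\FF$ is locally free. By duality, $f_*\omega_Y=\OO_{\PP^2}(-3)\oplus\FF^\vee(-3)$. Hence $H^1(\FF^\vee(-2))$ is a summand of $H^1(Y,\omega_Y\otimes f^*\OO_{\PP^2}(1))$, which is zero by Kodaira vanishing. The space $H^2(\FF^\vee(-3))$ is dual to $H^0(\FF)$, which is zero because $Y$ is connected. So $\FF^\vee(-1)$ is $0$-regular, and thus globally generated \cite[Theorem~1.8.3]{Laz04}. Dualising a surjection $\OO_{\PP^2}(1)^{\oplus N}\to\FF^\vee$ gives the claim.
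\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Take a very ample divisor $H$ on $Y$ with $d=H^2\geq k+2$. A general net in $|H|$ defines a finite morphism $f\colon Y\to\PP^2$ of degree $d$. After composing it with an automorphism of $\PP^2$, we may assume that $f$ is \'etale over the ten points $p_{ij}$. Then $V=Y\times_{\PP^2}S$ is the blow-up of $Y$ in the $10d$ points above them. The projection $\pi\colon V\to S$ is finite of degree $d$, and $\pi_*\OO_V=\OO_S\oplus\beta^*\FF$.

We now choose the two points. By Bertini's theorem, for each $n$ there is a dense open set of lines $\ell\subset\PP^2$ such that $\beta_n^*\ell$ and $\pi^*\beta_n^*\ell$ are smooth and irreducible. The rational map sending $(x_1,x_2)\in S\times S$ to the line through $\beta_n(x_1)$ and $\beta_n(x_2)$ is dominant. As $\CC$ is uncountable, there is a pair $(x_1,x_2)$ such that, for every $n$, this line $\ell_n$ is defined and lies in the open set above. We may also require that $\pi$ be \'etale over $x_1,x_2$, and that neither point lie on an exceptional curve of $\beta$.

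Put $D_n=\beta_n^*\ell_n$. Since $d-k\geq2$, we can choose a set $Z\subset\pi^{-1}(\{x_1,x_2\})$ of $d-k$ points meeting both fibres. Let $X$ be the blow-up of $V$ in $Z$, and let $C_n$ be the strict transform of $\pi^*D_n$. By Proposition~\ref{prop:criterion}(i), it is a smooth curve with $C_n^2=d-(d-k)=k$.

Next we check the hypotheses of Proposition~\ref{prop:criterion}(ii) for $1\leq m\leq 2n^2$. We have $\widetilde D_n^2=-1$, so $h^0(m\widetilde D_n)=1$ by Lemma~\ref{lem:rigid}. By the projection formula,
\[
H^0\bigl(V,\pi^*\OO_S(mL_n)\bigr)=H^0\bigl(S,\OO_S(mL_n)\bigr)\oplus H^0\bigl(S,\beta^*\FF\otimes\OO_S(mL_n)\bigr),
\]
and the first summand consists of the sections pulled back from $S$. By Lemma~\ref{lem:trace}, the second embeds into $H^0(S,\OO_S(mL_n-L))^{\oplus N}$. This space is zero, because $L_n$ is nef and
\[
(mL_n-L)\cdot L_n=m-(2n^2+1)<0
\]
by Lemma~\ref{lem:models}. We conclude that $\mu(C_n)>2n^2$.

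Finally, we compute the genus $g_n$ of $C_n$. The ramification divisor $R$ of $\pi$ is the pull-back of that of $f$. So $\pi_*R\equiv rL$, where $r=(K_Y+3H)\cdot H\geq 2d-2>0$. Adjunction on $V$ gives
\[
2g_n-2=\bigl(\pi^*(K_S+L_n)+R\bigr)\cdot\pi^*L_n=-2d+r(2n^2+1).
\]
Hence $\mu(C_n)\geq(2g_n-2)/r$, while $\mu(C_n)\leq 2g_n-2$ for large $n$ by Lemma~\ref{lem:upper}.
\end{proof}

By Section~\ref{sec:bounds}, none of these surfaces has the bounded cohomology property. The curves $C_n$ are not ample, since they miss the curves lying over those contracted by $\beta_n$. To obtain ample curves, we replace $S$ by an abelian surface.

\section{Theta divisors through two points}\label{sec:theta}

Let $A$ be the Jacobian of the genus two curve $y^2=x^5+1$. Embed the curve in $A$ using its point at infinity, and call the image $\Theta$. It is a principal polarisation, so $\Theta^2=2$ and no nonzero translation preserves $\Theta$.

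\begin{lemma}\label{lem:theta}
Let $\varphi=(1+\sqrt5)/2$. There is a group automorphism $u$ of $A$ such that the curves $\Theta_n=u^n(\Theta)$ satisfy
\[
b_n:=\Theta\cdot\Theta_n=\varphi^{2n}+\varphi^{-2n}.
\]
In particular, $b_n\geq3$ for $n\geq1$, and $b_n\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/5}$. The map $(x,y)\mapsto(\zeta x,y)$ induces an automorphism $\tau$ of $A$ preserving $\Theta$. Its eigenvalues on $T_0A$ are $\zeta$ and $\zeta^2$, as one sees from the forms $dx/y$ and $x\,dx/y$. Hence $1+\tau+\cdots+\tau^4=0$, and $u=1+\tau$ is invertible with inverse $-\tau-\tau^3$.

As $\tau$ preserves the Hermitian form of $\Theta$, the space $T_0A$ has an orthonormal basis of eigenvectors of $\tau$. We have $|1+\zeta|=\varphi$ and $|1+\zeta^2|=\varphi^{-1}$. So in this basis the Hermitian form of $\Theta_n$ is diagonal, with entries $\varphi^{-2n}$ and $\varphi^{2n}$. The self-intersection of a class is twice the determinant of its Hermitian form in this basis, so $\Theta\cdot\Theta_n$ is the sum of the two entries.
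\end{proof}

The system $|2\Theta|$ has no base points, and we fix a smooth divisor $\Delta\in|2\Theta|$. It will be the branch divisor of our cover. We shall use Kleiman's theorem \cite{Kle} in the following form: given two smooth divisors on an abelian surface, a general translate of the first meets the second transversally.

\begin{proposition}\label{prop:points}
There are points $x_1,x_2\in A\setminus\Delta$ such that $x_1-x_2$ is nonzero and lies on no elliptic subgroup of $A$, and such that for every $n\geq1$:
\begin{enumerate}
\item exactly two translates $D_n$ and $D_n'$ of $\Theta_n$ contain both $x_1$ and $x_2$;
\item both $D_n$ and $D_n'$ meet $\Delta$ transversally;
\item the line bundle $\omega_{D_n}(-x_1-x_2)$ is not torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to show that each condition holds outside a countable union of proper closed subsets of $A\times A$. This is clear for the conditions not involving $n$, since $A$ has at most countably many elliptic subgroups.

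The translate $\Theta_n+t$ contains $x_1$ and $x_2$ if and only if $t\in(x_1-\Theta_n)\cap(x_2-\Theta_n)$. For a general pair $(x_1,x_2)$, this intersection is transversal and consists of $\Theta_n^2=2$ points. This gives (i).

For the other two conditions, consider the morphism
\[
\psi_n\colon A\times\Theta_n\times\Theta_n\to A\times A,\qquad (t,p,q)\mapsto(p+t,\,q+t).
\]
The points $t$ for which $\Theta_n+t$ is not transversal to $\Delta$ lie in a proper closed subset $T_n\subset A$. The morphism $\Theta_n\times\Theta_n\to\Pic^0(\Theta_n)$ given by $(p,q)\mapsto\omega_{\Theta_n}(-p-q)$ is not constant. So the preimage $P_n$ of the torsion points is a countable union of proper closed subsets. Conditions (ii) and (iii) hold outside the image under $\psi_n$ of
\[
(T_n\times\Theta_n\times\Theta_n)\cup(A\times P_n).
\]
This image is a countable union of closed subsets of dimension at most three.
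\end{proof}

Fix such points. Let $\widetilde A$ be the blow-up of $A$ in $x_1,x_2$, and let $\widetilde D_n,\widetilde D_n'$ be the strict transforms of $D_n,D_n'$. They are numerically equivalent and have self-intersection zero, so they are disjoint. By adjunction,
\begin{equation}\label{eq:normal}
\OO_{\widetilde D_n}(\widetilde D_n)\cong\omega_{D_n}(-x_1-x_2),
\end{equation}
which is not torsion. This will give rigidity through Lemma~\ref{lem:rigid}, and ampleness through the next lemma.

\begin{lemma}\label{lem:disjoint}
The only curve on $\widetilde A$ which is disjoint from $\widetilde D_n$ is $\widetilde D_n'$.
\end{lemma}

\begin{proof}
Suppose that $\widetilde W$ is another one. Then $\widetilde W\cdot\widetilde D_n'=\widetilde W\cdot\widetilde D_n=0$, so $\widetilde W$ is also disjoint from $\widetilde D_n'$. Both exceptional curves meet $\widetilde D_n$, so $\widetilde W$ is the strict transform of a curve $W\subset A$. Let $W^\nu$ be its normalisation.

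The line bundle $\eta=\OO_A(D_n-D_n')\in\Pic^0(A)$ pulls back to $\OO_{\widetilde A}(\widetilde D_n-\widetilde D_n')$. On $\widetilde D_n$ it restricts to the bundle \eqref{eq:normal}, so $\eta$ is not torsion. On $W^\nu$ it is trivial. Hence $\Pic^0(A)\to\Pic^0(W^\nu)$ has infinite kernel, and the dual homomorphism $\Jac(W^\nu)\to A$ is not surjective. It follows that $W$ is a translate of an elliptic subgroup $E\subset A$.

The morphism $D_n\to A/E$ has degree $D_n\cdot W$, and this is at least two because $D_n$ has genus two. On the other hand, $\widetilde W\cdot\widetilde D_n=0$ means that $D_n\cdot W=\mult_{x_1}W+\mult_{x_2}W$. As $W$ is smooth, it must contain both points. Thus $x_1-x_2\in E$, contrary to their choice.
\end{proof}

\section{A bound on multiplicities}\label{sec:mult}

On the double cover branched along $\Delta$, the sections which do not come from $A$ are governed by the systems $|mD_n-\Theta|$. These are nonempty once $m\geq b_n$, which is only half of the range we are aiming for. To cover the other half, we show that their members cannot have a point of multiplicity $m$. We test them on the product of a theta divisor with itself, using the difference map as Lazarsfeld does in \cite{Laz96} for Seshadri constants of Jacobians.

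\begin{proposition}\label{prop:mult}
Let $D$ be a smooth curve of genus two on an abelian surface $A$, let $B$ be an ample divisor on $A$, and put $b=B\cdot D$. Let $m\geq1$, and suppose that an effective divisor $G\equiv mD-B$ has multiplicity at least $m$ at some point. Then
\[
m\geq 2b-\frac{B^2}{b}.
\]
\end{proposition}

\begin{proof}
After translating $G$, we may assume that the point is the origin. Consider the morphisms
\[
s,\delta\colon D\times D\to A,\qquad s(p,q)=p+q,\qquad\delta(p,q)=p-q.
\]
Their fibres over a general point $t$ correspond to $D\cap(t-D)$ and $D\cap(t+D)$. Both $t-D$ and $t+D$ are numerically equivalent to $D$, and $D^2=2$ by adjunction. So $s$ and $\delta$ are surjective of degree two.

Let $F$ be the sum of the classes of the fibres of the two projections of $D\times D$, and let $\Lambda$ be the diagonal. The parallelogram law for the Hermitian form of a divisor $M$ on $A$ gives
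\[
s^*M+\delta^*M\equiv 2(M\cdot D)\,F .
\]
The map $s$ is a translation on each fibre and multiplication by two on $\Lambda$. Hence $F\cdot s^*B=2b$ and $\Lambda\cdot s^*B=4b$. Using $G\cdot D=2m-b$ and $G\cdot B=mb-B^2$, we find
\begin{align*}
\delta^*G\cdot s^*B&=\bigl(2(G\cdot D)F-s^*G\bigr)\cdot s^*B\\
&=4b(2m-b)-2(mb-B^2)\\
&=6mb-4b^2+2B^2 .
\end{align*}
Since $\delta$ contracts $\Lambda$ to the origin, where $G$ has multiplicity at least $m$, the divisor $\delta^*G-m\Lambda$ is effective. As $s^*B$ is nef, we obtain
\[
0\leq(\delta^*G-m\Lambda)\cdot s^*B=2mb-4b^2+2B^2 .
\]
Dividing by $2b$ gives the result.
\end{proof}

\section{Ample curves with $2g-7$ rigid multiples}\label{sec:final}

We return to the notation of Section~\ref{sec:theta}. Since $b_n\to\infty$, the following statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:explicit}
Let $\pi\colon V\to A$ be the double cover defined by $\OO_A(\Theta)$ and branched along $\Delta\in|2\Theta|$. Let $x_1,x_2$ and $D_n$ be as in Proposition~\ref{prop:points}, and write
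\[
\pi^{-1}(x_1)=\{y_0,y_1\},\qquad\pi^{-1}(x_2)=\{y_2,y_3\}.
\]
Let $X$ be the blow-up of $V$ in $y_1,y_2,y_3$, and let $C_n\subset X$ be the strict transform of $\pi^*D_n$. Then for every $n\geq1$:
\begin{enumerate}
\item $C_n$ is a smooth curve of genus $g_n=b_n+3$, and $C_n^2=1$;
\item $h^0(mC_n)=1$ for $1\leq m\leq 2g_n-7$;
\item $C_n$ is ample.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The curve $D_n$ has genus two and meets $\Delta$ transversally in $2b_n>0$ points. So $\pi^*D_n$ is smooth and connected, and it has genus $b_n+3$ by the Riemann--Hurwitz formula. Proposition~\ref{prop:criterion}(i), with $Z=\{y_1,y_2,y_3\}$, gives $C_n^2=4-3=1$.

(ii) Let $1\leq m\leq 2g_n-7=2b_n-1$. By \eqref{eq:normal} and Lemma~\ref{lem:rigid}, we have $h^0(m\widetilde D_n)=1$. In view of Proposition~\ref{prop:criterion}(ii), it remains to show that a section $s$ of $\pi^*\OO_A(mD_n)$ vanishing to order at least $m$ on $Z$ comes from $A$.

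Let $w$ be the section of $\pi^*\OO_A(\Theta)$ which cuts out the ramification divisor. Decomposing $s$ into its invariant and anti-invariant parts under the covering involution $\iota$, we get
\[
s=\pi^*s_++w\,\pi^*s_-,\qquad s_+\in H^0\bigl(A,\OO_A(mD_n)\bigr),\quad s_-\in H^0\bigl(A,\OO_A(mD_n-\Theta)\bigr).
\]
The involution exchanges $y_2$ and $y_3$, and both points belong to $Z$. Therefore $s-\iota^*s=2w\,\pi^*s_-$ vanishes to order at least $m$ at $y_2$. At this point $w$ is nonzero and $\pi$ is \'etale, so $s_-$ vanishes to order at least $m$ at $x_2$. If $s_-$ were nonzero, Proposition~\ref{prop:mult} with $B=\Theta$ would give
\[
m\geq 2b_n-\frac{2}{b_n}>2b_n-1,
\]
because $b_n\geq3$. This contradicts the choice of $m$. Hence $s=\pi^*s_+$.

(iii) As $C_n$ is irreducible and $C_n^2>0$, the Nakai--Moishezon criterion reduces us to showing that $C_n$ meets every curve on $X$. We regard $y_0$ as a point of $C_n\subset X$. Let $\widetilde X$ be the blow-up of $X$ in $y_0$, with exceptional curve $E_0$. All four points above $x_1,x_2$ have now been blown up, so $\pi$ lifts to a finite morphism $\widetilde\pi\colon\widetilde X\to\widetilde A$. The strict transform of $C_n$ is $\widetilde\pi^{-1}(\widetilde D_n)$.

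Suppose that a curve $W\subset X$ is disjoint from $C_n$. Its preimage $\widetilde W\subset\widetilde X$ is then a curve disjoint from both $E_0$ and $\widetilde\pi^{-1}(\widetilde D_n)$. So the curve $\widetilde\pi(\widetilde W)$ is disjoint from $\widetilde D_n$, and it equals $\widetilde D_n'$ by Lemma~\ref{lem:disjoint}. Since $D_n'$ meets $\Delta$ transversally, $\widetilde\pi^{-1}(\widetilde D_n')$ is irreducible and hence equal to $\widetilde W$. But this curve meets $E_0$, because $D_n'$ passes through $x_1$. This is a contradiction, so $C_n$ is ample.
\end{proof}

The surface of Theorem~\ref{thm:explicit} is not minimal. One more cover shows that Question~\ref{question} has a negative answer for minimal surfaces too.

\begin{corollary}\label{cor:canonical}
There is a surface $X'$ with ample canonical class which contains smooth ample curves $C_n'$ with $(C_n')^2=2$ and $\mu(C_n')\to\infty$.
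\end{corollary}

\begin{proof}
Let $X$ and $C_n$ be as in Theorem~\ref{thm:explicit}. Choose a very ample divisor $M$ on $X$ such that $M+K_X$ and $M-K_X$ are ample. A very general member of $|2M|$ is smooth and transversal to every $C_n$. Let $\rho\colon X'\to X$ be the double cover defined by $M$ and branched along this member. Then $K_{X'}=\rho^*(K_X+M)$ is ample, and $C_n'=\rho^*C_n$ is a smooth ample curve of self-intersection two. Moreover,
\[
h^0(mC_n')=h^0(mC_n)+h^0(mC_n-M).
\]
Let $1\leq m\leq 2g_n-7$. The first term equals one. As $M\cdot C_n>K_X\cdot C_n=2g_n-3$, the divisor $mC_n-M$ has negative degree on the ample curve $C_n$, so the second term is zero. Hence $\mu(C_n')>2g_n-7$.
\end{proof}

\begin{thebibliography}{BBC+12}

\bibitem[BBC+12]{BBC}
T.~Bauer, C.~Bocci, S.~Cooper, S.~Di~Rocco, M.~Dumnicki, B.~Harbourne, K.~Jabbusch, A.~L.~Knutsen, A.~K\"uronya, R.~Miranda, J.~Ro\'e, H.~Schenck, T.~Szemberg, and Z.~Teitler,
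\newblock \emph{Recent developments and open problems in linear series},
\newblock in ``Contributions to algebraic geometry'', EMS Ser. Congr. Rep., Eur. Math. Soc., Z\"urich, 2012, 93--140.

\bibitem[Bla08]{Bla}
J.~Blanc,
\newblock \emph{On the inertia group of elliptic curves in the Cremona group of the plane},
\newblock Michigan Math. J. \textbf{56} (2008), 315--330.

\bibitem[Bot21]{Bot}
A.~Bot,
\newblock \emph{Real forms on rational surfaces},
\newblock arXiv preprint, 2021.

\bibitem[CKL+17]{CKL}
C.~Ciliberto, A.~L.~Knutsen, J.~Lesieutre, V.~Lozovanu, R.~Miranda, Y.~Mustopa, and D.~Testa,
\newblock \emph{A few questions about curves on surfaces},
\newblock Rend. Circ. Mat. Palermo (2) \textbf{66} (2017), 195--204.

\bibitem[Kle74]{Kle}
S.~L.~Kleiman,
\newblock \emph{The transversality of a general translate},
\newblock Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Laz80]{Laz80}
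R.~Lazarsfeld,
\newblock \emph{A Barth-type theorem for branched coverings of projective space},
\newblock Math. Ann. \textbf{249} (1980), 153--162.

\bibitem[Laz96]{Laz96}
R.~Lazarsfeld,
\newblock \emph{Lengths of periods and Seshadri constants of abelian varieties},
\newblock Math. Res. Lett. \textbf{3} (1996), 439--447.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld,
\newblock ``Positivity in algebraic geometry I'',
\newblock Ergeb. Math. Grenzgeb. (3), vol.~48, Springer-Verlag, Berlin, 2004.

\bibitem[LL26]{LL}
A.~Laface and S.~Li,
\newblock \emph{Growth of linear systems and bounded cohomology on surfaces},
\newblock arXiv:2612.47723.

\end{thebibliography}

\end{document}
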